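\documentclass[a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\csp}{\mathrm{cap}_{s,p}}
\newcommand{\cK}{\mathrm{cap}_{\mathscr{K}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization for fractional obstacle problems]
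{A short proof of stochastic homogenization for fractional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deangelis, Focardi, and Zeppieri proved that fractional $p$-energies with a
pinning condition on small random obstacles $\Gamma$-converge almost surely, at
the critical scaling, to a functional with an additional capacitary term. The
obstacles come from a stationary ergodic marked point process and may overlap.
We give a short proof of this theorem in its full generality, including
\emph{random shapes} and \emph{anisotropic kernels}. We spread the capacity of
each obstacle over a ball that reaches at most halfway to the nearest center,
and apply Birkhoff's theorem to the resulting density. The lower bound then
follows from a capacitary Poincar\'e inequality and Fatou's lemma, and the upper
bound from one explicit truncation. The proof uses no decomposition into good
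and bad obstacles, no thinning, no Palm measures, and no joining lemma.
\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} Stochastic homogenization, $\Gamma$-convergence,
fractional capacity, capacitary Poincar\'e inequality, marked point processes.

\smallskip
\noindent\textbf{MSC 2020:} 49J45, 35B27, 35R11, 60G55.
}

\tableofcontents

\section{Introduction}

\subsection{Overview}
This note concerns nonlocal energies of functions that must vanish on a large
number of small random sets. Let $U\subset\R^n$ be a bounded Lipschitz open set,
and let $p>1$ and $s\in(0,1)$ satisfy $sp<n$. Given a stationary ergodic marked
point process with points $x_i\in\R^n$ and marks $\rho_i\ge0$, form the obstacle
set
\[
T_\eps=\bigcup_{\eps x_i\in U}B_{\lambda_\eps\rho_i}(\eps x_i),
\qquad \lambda_\eps=\eps^{n/(n-sp)} .
\]
The model energy is
\begin{equation}\label{i:energy}
\int_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y,
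\qquad u=0\ \text{ on }T_\eps\cap U,
\end{equation}
which corresponds to the regional fractional $p$-Laplacian in
$U\setminus T_\eps$. Deangelis, Focardi, and Zeppieri \cite{DFZ} showed that,
almost surely, in the $\Gamma$-limit as $\eps\to0$ the constraint in
\eqref{i:energy} is replaced by the additional energy
\[
\gamma\int_U|u|^p\dd x,\qquad
\gamma=\csp(B_1)\,\E\bigg[\sum_{x_i\in Q}\rho_i^{n-sp}\bigg].
\]
Here $Q$ is the unit cube and $\csp$ is the fractional capacity. The expectation
has to be finite, but no separation or mixing is assumed. Our purpose is to give
a much shorter proof of this theorem and of its extension, also in \cite{DFZ},
to general shapes and kernels.

\subsection{A brief literature review}
Capacitary terms of this kind were found for the Laplacian by Marchenko and
Khruslov \cite{MK}, Rauch and Taylor \cite{RT}, and Cioranescu and Murat
\cite{CM}. For fractional operators and separated obstacles they were obtained by
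Caffarelli and Mellet \cite{CaM}, through an extension problem, and by Focardi
\cite{Foc}, through $\Gamma$-convergence. The main tool in \cite{Foc} is a
nonlocal form of the joining lemma of Ansini and Braides \cite{AB}, which makes a
sequence constant on well-chosen annuli around the obstacles.

Giunti, H\"ofer, and Vel\'azquez \cite{GHV} treated the Laplacian with clustering
holes under the natural moment condition. They divide the holes into good ones,
which are small and isolated, and bad ones, whose total capacity vanishes.
Such a division also underlies the work of Scardia, Zemas, and Zeppieri
\cite{SZZ} on nonlinear energies, of Ba\c{s}tu\u{g} \cite{Bas} on the Neumann
sieve, of Sato \cite{Sato} on holes of general shape, and of Garroni, Zemas, and
Zeppieri \cite{GZZ} on phase transitions.

As far as we know, the proof in \cite{DFZ} is the only one available for the
theorem considered here. It combines a division into good and bad obstacles with
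the joining lemma, ergodic theorems for thinned processes, and Palm measures. It
also needs the convergence of two relative capacities, which is derived from the
decay of capacitary potentials. The energy of the recovery sequence is then
estimated separately for each pair of regions in the division.

\subsection{Main contribution and method of proof}
The theorems below are those of \cite{DFZ}; the contribution is the proof, which
has three ingredients.

\smallskip
\emph{A stationary density.} Around each center we place a ball, its
\emph{cell}, whose radius is at most half the distance to the nearest other
center. The cells are disjoint, although an obstacle need not fit in its cell. We
distribute the capacity of each obstacle uniformly over its cell and call the
resulting function $g_\eps$. It is the rescaling of one integrable stationary
field, so Birkhoff's theorem gives $g_\eps\rightharpoonup\gamma$ weakly in
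$L^1_{\rm loc}$. This fact, and the same fact for the radii, are all the
probability we use. Clusters need no separate treatment, because a weakly
convergent sequence in $L^1$ carries no mass on sets of vanishing measure.

\smallskip
\emph{An inequality on one cell.} If $v$ vanishes on a set $S$ concentrated near
the center of a ball $B$, then its energy in $B$ is at least
\[
(1-o(1))\,\mathrm{cap}(S)\fint_B|v|^p\dd x .
\]
No boundary values are prescribed, so we can apply this to a given sequence
$u_\eps$ without modifying it. Summation over the cells bounds the short-range
energy below by $\int_U g_\eps\theta_\eps|u_\eps|^p$, where $\theta_\eps\to1$ in
measure. The lower bound then follows from Fatou's lemma.

\smallskip
\emph{A truncation.} For smooth $u$ the recovery sequence is
$\sgn(u)(|u|-W_\eps)_+$, where $W_\eps$ is the maximum of suitable multiples of
the capacitary test functions of \emph{all} the obstacles. The energy of a
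maximum is at most the sum of the energies, so overlaps cause no error terms.

\smallskip
Each ingredient has predecessors. The cell inequality is a form of Maz'ya's
capacitary Poincar\'e inequality \cite[Theorem~14.1.2]{Maz}; fractional versions
appear in \cite{BB,BT}. We need its constant to tend to $1$. To achieve this we
combine Maz'ya's cutoff argument with a shift of levels, like the one applied to
capacitary potentials in \cite[Lemma~2.1]{DFZ}. Lower bounds by Neumann problems
on cells go back to \cite{RT}. Related capacitary lower bounds, for functions
close to a constant on average, are used for phase-field energies in \cite{GM}
and \cite[Lemma~6.2]{GZZ}. Balls defined by nearest-neighbor distances occur in
\cite{GHV} for the good holes, as does the use of Chebyshev's inequality to count
large holes. Taking maxima of test functions is the usual proof that capacity is
subadditive. The separation of short-range from long-range interactions is taken
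from \cite{Foc,DFZ}.

Apart from elementary measure theory, we use only the standard facts listed in
Section~\ref{s:prelim}.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Basic notation}
We fix $n\ge1$, $p\in(1,\infty)$, and $s\in(0,1)$ with $sp<n$, and set
\[
\alpha:=n-sp,\qquad p^*:=\frac{np}{\alpha},\qquad Q:=[0,1)^n .
\]
Balls $B_r(x)$ are open, $B_r:=B_r(0)$, and $B_0(x)=\emptyset$. We write $|A|$
for Lebesgue measure, $(v)_A=\fint_Av$ for the average, and $t_+=\max\{t,0\}$.
For $\delta>0$ let $\Delta_\delta:=\{(x,y):|x-y|<\delta\}$. The parameter
$\eps\in(0,1)$ runs through an arbitrary sequence decreasing to $0$, and we do
not relabel subsequences.

\subsection{Fractional capacity}
Let $\K\colon\R^n\setminus\{0\}\to(0,\infty)$ be measurable, and suppose that for
some $c\ge1$
\begin{equation}\label{e:kernel}
\K(tx)=|t|^{-n-sp}\K(x),\qquad c^{-1}\le|x|^{n+sp}\K(x)\le c
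\qquad(x\ne0,\ t\in\R\setminus\{0\}).
\end{equation}
The letter $C$ denotes constants depending only on $n,s,p,c$. For $A\subset\R^n$
open we put
\[
Dv(x,y):=v(x)-v(y),\qquad \mathrm d\mu:=\K(x-y)\dd x\dd y,\qquad
[v]_A^p:=\int_{A\times A}|Dv|^p\dd\mu .
\]
Thus $\Wsp(A)$ consists of the $v\in L^p(A)$ with $[v]_A<\infty$. We use the
Sobolev and Sobolev--Poincar\'e inequalities
\begin{alignat}{2}
\|w\|_{L^{p^*}(\R^n)}&\le C[w]_{\R^n},&\qquad& w\in\Wsp(\R^n),\label{e:sob}\\
\|v-(v)_{B_1}\|_{L^{p^*}(B_1)}&\le C[v]_{B_1},&& v\in\Wsp(B_1).\label{e:sp}
\end{alignat}
See \cite[Theorems~6.5 and~6.7]{DPV}; for \eqref{e:sp} combine the latter with
$\|v-(v)_{B_1}\|_{L^p(B_1)}\le C[v]_{B_1}$, which is Jensen's inequality. If $U$
is bounded and Lipschitz, the restrictions of functions in $C_c^\infty(\R^n)$ are
dense in $\Wsp(U)$ \cite[Theorems~2.4 and~5.4]{DPV}.

The capacity $\cK(S)$ of $S\subset\R^n$ is the infimum of $[w]_{\R^n}^p$ over all
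$w\in\Wsp(\R^n)$ with $w\ge1$ a.e.\ on some open set containing $S$. For
$\K=|\cdot|^{-n-sp}$ it is denoted by $\csp$. By \eqref{e:kernel}, all these
capacities have the same null sets, and $\cK(x+tS)=t^\alpha\cK(S)$ for $t>0$. In
particular,
\begin{equation}\label{e:capball}
\cK(S)\le\cK(B_1)\,\varrho^\alpha\le C\varrho^\alpha
\qquad\text{if }S\subset B_\varrho(x).
\end{equation}

Each $v\in\Wsp(A)$ has a quasi-continuous, or precise, representative $\tilde v$.
It is unique quasi everywhere (q.e.), that is, up to a set of zero capacity, and
on open sets an inequality holds a.e.\ for $v$ if and only if it holds q.e.\ for
$\tilde v$; see \cite{AH,War}. By uniqueness, taking this representative commutes
with restrictions, Lipschitz cutoffs, and Lipschitz operations on finitely many
functions. We use the standard reformulation
\begin{equation}\label{e:cap}
\cK(S)=\inf\big\{[w]_{\R^n}^p:\ w\in\Wsp(\R^n),\ \tilde w\ge1\text{ q.e.\ on }S\big\}.
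\end{equation}
Its proof does not depend on the kernel. Indeed, for $w$ as in \eqref{e:cap} and
$\eta\in(0,1)$, quasi-continuity gives an open set $G$ of arbitrarily small
capacity such that $\{\tilde w>1-\eta\}\cup G$ is open and contains $S$. One then
adds a nonnegative test function for $G$ to $|w|/(1-\eta)$.

\subsection{Marked point processes}
A \emph{configuration} is a measure $\nu=\sum_i\delta_{(x_i,m_i)}$ on
$\R^n\times[0,\infty)$ whose points $x_i$ are distinct and have no accumulation
point. The shift $\tau_y$ replaces each $x_i$ by $x_i-y$. With the
$\sigma$-algebra generated by the counting maps, $(y,\nu)\mapsto\tau_y\nu$ is
measurable \cite[Section~12.1]{DVJ}. A \emph{marked point process} (m.p.p.) on a
probability space $(\Omega,\mathscr F,\P)$ is a random configuration. It is
\emph{stationary} if the shifts preserve its law, and \emph{ergodic} if moreover
every shift-invariant measurable set has probability $0$ or $1$.

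We need Birkhoff's theorem in the form customary in homogenization
\cite[Theorem~7.2]{JKO}.

\begin{thm}[Ergodic theorem]\label{t:birkhoff}
Let $(\tau_y)_{y\in\R^n}$ be a jointly measurable group of measure-preserving
maps of a probability space, let $\mathcal I$ be the $\sigma$-algebra of
invariant sets, and let $f$ be integrable. Then for almost every $\omega$ the
functions $x\mapsto f(\tau_{x/\eps}\omega)$ converge, as $\eps\downarrow0$, to
the constant $\E[f\,|\,\mathcal I](\omega)$, weakly in $L^1(V)$ for every bounded
open $V\subset\R^n$. In the ergodic case the limit is $\E[f]$.
\end{thm}

\section{Statement of the main result}

\subsection{Assumptions}
Let $N=\sum_i\delta_{(x_i,\rho_i)}$ be an m.p.p.\ such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{h:erg} $N$ is stationary and ergodic;
\item\label{h:mom} $\E\big[\sum_{x_i\in Q}\rho_i^\alpha\big]<\infty$.
\end{enumerate}
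In \cite{DFZ} the intensity of the points $x_i$ is also assumed to be finite and
positive. We use only their local finiteness, which is part of our definition.
By stationarity it does not matter whether $Q$ is open or half-open.

\subsection{The functionals}
Let $U\subset\R^n$ be open, bounded, and Lipschitz. Omitting $\omega\in\Omega$
from the notation, we set
\[
\lambda_\eps:=\eps^{n/\alpha},\qquad I_\eps:=\{i:\eps x_i\in U\},\qquad
T_\eps^i:=B_{\lambda_\eps\rho_i}(\eps x_i).
\]
The set $I_\eps$ is finite. Given obstacles $S_\eps^i\subset T_\eps^i$, let
$S_\eps:=\bigcup_{i\in I_\eps}S_\eps^i$ and define, for $u\in L^p(U)$,
\[
\F_\eps(u):=\begin{cases}
[u]_U^p&\text{if }u\in\Wsp(U)\text{ and }\tilde u=0\text{ q.e.\ on }S_\eps\cap U,\\
+\infty&\text{otherwise.}
\end{cases}
\]
For a constant $\gamma\ge0$, the limit functional is
\begin{equation}\label{e:F}
\F(u):=\begin{cases}
\displaystyle[u]_U^p+\gamma\int_U|u|^p\dd x&\text{if }u\in\Wsp(U),\\
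+\infty&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The main result}
The following is \cite[Theorem~3.2]{DFZ}.

\begin{thm}[$\Gamma$-convergence]\label{t:main}
Assume \ref{h:erg} and \ref{h:mom}, and let $\K=|\cdot|^{-n-sp}$ and
$S_\eps^i=T_\eps^i$. Then, almost surely, $\F_\eps$ $\Gamma$-converges in
$L^p(U)$ as $\eps\downarrow0$ to the functional \eqref{e:F} with
\[
\gamma=\csp(B_1)\,\E\bigg[\sum_{x_i\in Q}\rho_i^{n-sp}\bigg].
\]
\end{thm}

\subsection{Random shapes and anisotropic kernels}
Now let $\K$ be any kernel satisfying \eqref{e:kernel}, and let the sets
$S_\eps^i\subset T_\eps^i$ be subject only to the following condition:
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{h:shape} there is a stationary ergodic m.p.p.\
$\sum_i\delta_{(x_i,\gamma_i)}$ such that, almost surely,
$\cK(S_\eps^i)=\eps^n\gamma_i$ for all $\eps$ and $i$.
\end{enumerate}
The marks $\rho_i$ and $\gamma_i$ need not be jointly stationary. The next
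statement is \cite[Theorem~3.6]{DFZ}.

\begin{thm}[$\Gamma$-convergence for general obstacles]\label{t:general}
Assume \eqref{e:kernel} and \ref{h:erg}--\ref{h:shape}. Then, almost surely,
$\F_\eps$ $\Gamma$-converges in $L^p(U)$ as $\eps\downarrow0$ to the functional
\eqref{e:F} with
\[
\gamma=\E\bigg[\sum_{x_i\in Q}\gamma_i\bigg].
\]
\end{thm}

Since $\lambda_\eps^\alpha=\eps^n$, \eqref{e:capball} gives
$\gamma_i\le C\rho_i^\alpha$, so $\gamma$ is finite. Theorem~\ref{t:main} is the
special case $\gamma_i=\csp(B_1)\rho_i^\alpha$. From now on we therefore work
under the assumptions of Theorem~\ref{t:general}. The nonergodic case is covered
in Remark~\ref{r:nonergodic}.

\section{Two auxiliary results}

\subsection{The capacity density}
Define the radii and the cells
\[
r_i:=\tfrac12\min\Big\{1,\ \inf_{j\ne i}|x_i-x_j|\Big\}>0,\qquad
B_\eps^i:=B_{\eps r_i}(\eps x_i).
\]
For each $\eps$ the cells are pairwise disjoint and have diameter at most $\eps$.
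The \emph{capacity density} is
\begin{equation}\label{e:g}
g_\eps:=\sum_i\frac{\cK(S_\eps^i)}{|B_\eps^i|}\,\one_{B_\eps^i},
\end{equation}
where the sum runs over all points of the process.

\begin{lmm}\label{l:density}
There is an event $\Omega'$ of probability one on which
\begin{gather}
g_\eps\rightharpoonup\gamma\quad\text{weakly in }L^1(V)
\text{ for every bounded open }V\subset\R^n,\label{e:weak}\\
\limsup_{\eps\downarrow0}\sum_{i\in I_\eps}(\lambda_\eps\rho_i)^\alpha<\infty,
\qquad\lim_{\eps\downarrow0}\,\max_{i\in I_\eps}\lambda_\eps\rho_i=0 .\label{e:radii}
\end{gather}
\end{lmm}

\begin{proof}
Let $\nu=\sum_i\delta_{(x_i,m_i)}$ be a stationary ergodic m.p.p.\ with the same
points as $N$ and with $\E[\sum_{x_i\in Q}m_i]<\infty$. Put $B^i:=B_{r_i}(x_i)$
and
\[
G(x,\nu):=\sum_i\frac{m_i}{|B^i|}\,\one_{B^i}(x).
\]
Then $G(x,\nu)=G(0,\tau_x\nu)$. Using stationarity in the first and third
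equalities, we find
\begin{equation}\label{e:mean}
\begin{split}
\E[G(0,\nu)]=\E\bigg[\int_QG(x,\nu)\dd x\bigg]
&=\sum_{z\in\Z^n}\E\bigg[\sum_{x_i\in Q+z}m_i\frac{|B^i\cap Q|}{|B^i|}\bigg]\\
&=\sum_{z\in\Z^n}\E\bigg[\sum_{x_i\in Q}m_i\frac{|B^i\cap(Q-z)|}{|B^i|}\bigg]
=\E\bigg[\sum_{x_i\in Q}m_i\bigg].
\end{split}
\end{equation}
By Theorem~\ref{t:birkhoff}, applied on the space of configurations,
$G(\cdot/\eps,\nu)$ almost surely converges to this number, weakly in $L^1(V)$
for every bounded open $V$.

For $m_i=\gamma_i$ we have $G(\cdot/\eps,\nu)=g_\eps$, which proves
\eqref{e:weak}. For $m_i=\rho_i^\alpha$ the functions $h_\eps:=G(\cdot/\eps,\nu)$
satisfy
\[
\int_{B_\eps^i}h_\eps\dd x=\eps^n\rho_i^\alpha=(\lambda_\eps\rho_i)^\alpha .
\]
The cells with $i\in I_\eps$ are disjoint, lie in a fixed bounded open set $V$,
and have measure at most $\eps^n$. A weakly convergent sequence in $L^1(V)$ is
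bounded and, by the Dunford--Pettis theorem, equi-integrable. These two
properties of $h_\eps$ give the two assertions in \eqref{e:radii}.
\end{proof}

\subsection{A capacitary Poincar\'e inequality}

\begin{lmm}\label{l:poincare}
There is a function $\theta\colon[0,\infty)\to[0,1]$, depending only on
$n,s,p,c$, with $\lim_{t\downarrow0}\theta(t)=\theta(0)=1$ and with the following
property. If $B=B_r(x_0)$ with $r>0$, if $S\subset B_\varrho(x_0)$, and if
$v\in\Wsp(B)$ satisfies $\tilde v=0$ q.e.\ on $S\cap B$, then
\begin{equation}\label{e:poincare}
\theta\Big(\frac\varrho r\Big)\,\cK(S)\fint_B|v|^p\dd x\le[v]_B^p .
\end{equation}
\end{lmm}

\begin{proof}
We set $\theta(t):=0$ for $t\ge\frac12$, and note that $S$ is empty if
$\varrho=0$. Both sides of \eqref{e:poincare} scale like a length to the power
$\alpha$. Hence we may assume that $B=B_1$ and $\varrho=t\in(0,\frac12)$.
Multiplying $v\ne0$ by a constant, we may also assume that $\fint_B|v|^p=1$ and
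$(v)_B\ge0$. Put
\[
e:=[v]_B,\qquad\eta:=t^{\alpha/(2p)}\in(0,1).
\]
If $e^p\ge\cK(S)$ there is nothing to prove. So, by \eqref{e:capball}, we may
suppose that $e\le C\eta^2$.

The triangle inequality in $L^p$ gives
$|1-(v)_B|\le(\fint_B|v-(v)_B|^p)^{1/p}$. Together with \eqref{e:sp}, this yields
\[
\|1-v\|_{L^{p^*}(B)}\le Ce .
\]
Let $z:=(1-\eta-v)_+$ in $B$ and $z:=0$ outside $B$. Then $[z]_B\le e$, and
$\tilde z=1-\eta$ q.e.\ on $S$. Where $z>0$ we have $1-v=z+\eta$, so that
$z^p\le\eta^{p-p^*}|1-v|^{p^*}$ in $B$. Consequently
\begin{equation}\label{e:z}
\|z\|_{L^p(B)}^p\le Ce^p\,(e/\eta)^{p^*-p}\le Ce^p\,\eta^{p^*-p}=Ce^p\,t^{sp/2}.
\end{equation}

Fix a Lipschitz function $\zeta\colon\R^n\to[0,1]$ equal to $1$ on $B_{1/2}$ and
supported in $B_{3/4}$. For $x,y\in\R^n$,
\[
|D(\zeta z)(x,y)|\le\min\{\zeta(x),\zeta(y)\}\,|Dz(x,y)|
+\big(z(x)+z(y)\big)\,|D\zeta(x,y)| .
\]
The minimum is at most $\one_{B\times B}(x,y)$. Moreover, for every $x$,
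\[
\int_{\R^n}|D\zeta(x,y)|^p\K(x-y)\dd y
\le C\int_{\R^n}\frac{\min\{1,|y|^p\}}{|y|^{n+sp}}\dd y\le C .
\]
Minkowski's inequality in $L^p(\mu)$ and \eqref{e:z} therefore give
\[
[\zeta z]_{\R^n}\le[z]_B+C\|z\|_{L^p(B)}\le(1+Ct^{s/2})\,e .
\]
Since $\zeta z/(1-\eta)$ is admissible in \eqref{e:cap}, we obtain
$(1-\eta)^p\,\cK(S)\le(1+Ct^{s/2})^pe^p$. This is \eqref{e:poincare} with
\[
\theta(t):=\bigg(\frac{1-t^{\alpha/(2p)}}{1+Ct^{s/2}}\bigg)^p,
\qquad0\le t<\tfrac12 .\qedhere
\]
\end{proof}

\section{Proof of the main result}

We fix $\omega$ in the event $\Omega'$ of Lemma~\ref{l:density}; the rest of the
argument is deterministic. Theorem~\ref{t:general}, and with it
Theorem~\ref{t:main}, follows from the next two propositions.

\begin{prop}[Lower bound]\label{p:lower}
If $u_\eps\to u$ in $L^p(U)$, then
$\F(u)\le\liminf_{\eps\downarrow0}\F_\eps(u_\eps)$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the numbers $\F_\eps(u_\eps)$ are
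finite and converge to a finite limit, and that $u_\eps\to u$ a.e.\ in $U$.
Define $\theta_\eps\colon U\to[0,1]$ by
\[
\theta_\eps:=\begin{cases}
\theta\big(\lambda_\eps\rho_i/(\eps r_i)\big)&\text{on }B_\eps^i,\text{ if }B_\eps^i\subset U,\\
0&\text{on }B_\eps^i\cap U,\text{ if }B_\eps^i\not\subset U,\\
1&\text{outside the cells,}
\end{cases}
\]
and put $f_\eps:=\theta_\eps|u_\eps|^p$. If $B_\eps^i\subset U$, then
$i\in I_\eps$, so Lemma~\ref{l:poincare} applies to $u_\eps$ and $S_\eps^i$. In
view of \eqref{e:g}, it states that
$\int_{B_\eps^i}g_\eps f_\eps\le[u_\eps]_{B_\eps^i}^p$. The product
$g_\eps f_\eps$ vanishes on the rest of $U$, and the sets
$B_\eps^i\times B_\eps^i$ are disjoint subsets of $\Delta_\eps$. Hence
\begin{equation}\label{e:split}
\F_\eps(u_\eps)\ge\int_{(U\times U)\setminus\Delta_\eps}|Du_\eps|^p\dd\mu
+\int_Ug_\eps f_\eps\dd x .
\end{equation}
By Fatou's lemma, the lower limit of the first term is at least $[u]_U^p$. In
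particular $u\in\Wsp(U)$.

To treat the second term we check that $\theta_\eps\to1$ in measure on $U$. The
cells not contained in $U$ meet $U$ only within distance $\eps$ of $\partial U$,
thus in a set of vanishing measure. Next fix $t>0$. If
$\lambda_\eps\rho_i>t\eps r_i$, then
\[
|B_\eps^i|\le C(\eps r_i)^{sp}(\eps r_i)^\alpha
\le C\eps^{sp}\,t^{-\alpha}(\lambda_\eps\rho_i)^\alpha .
\]
By \eqref{e:radii}, the total measure of these cells over $i\in I_\eps$ tends to
$0$. On the remainder of $U$ we have $\theta_\eps\ge\inf_{[0,t]}\theta$, which is
close to $1$ for small $t$. This proves the convergence in measure.

Thus $f_{\eps_j}\to|u|^p$ a.e.\ along a subsequence $(\eps_j)$. The bounded
functions $\varphi_k:=\min\{k,\inf_{j\ge k}f_{\eps_j}\}$ increase a.e.\ to
$|u|^p$. Since $g_\eps\ge0$, \eqref{e:weak} gives
\[
\liminf_{j\to\infty}\int_Ug_{\eps_j}f_{\eps_j}\dd x
\ge\lim_{j\to\infty}\int_Ug_{\eps_j}\varphi_k\dd x=\gamma\int_U\varphi_k\dd x .
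\]
By monotone convergence the right-hand side tends to $\gamma\int_U|u|^p$ as
$k\to\infty$. The claim now follows from \eqref{e:split}.
\end{proof}

\begin{prop}[Upper bound]\label{p:upper}
For every $u\in L^p(U)$ there are $u_\eps\to u$ in $L^p(U)$ with
$\limsup_{\eps\downarrow0}\F_\eps(u_\eps)\le\F(u)$.
\end{prop}

\begin{proof}
We may assume $u\in\Wsp(U)$. The functional $\F$ is continuous in the norm of
$\Wsp(U)$, so by density and a diagonal argument it suffices to consider
$u\in C_c^\infty(\R^n)$.

For $i\in I_\eps$ let $a_i:=\max\{|u(x)|:|x-\eps x_i|\le\lambda_\eps\rho_i\}$.
By \eqref{e:cap} we can choose $w_i\in\Wsp(\R^n)$ with
\begin{equation}\label{e:wi}
w_i\ge0,\qquad\tilde w_i\ge1\text{ q.e.\ on }S_\eps^i,\qquad
[w_i]_{\R^n}^p\le\cK(S_\eps^i)+\eps(\lambda_\eps\rho_i)^\alpha ;
\end{equation}
if $\rho_i=0$ we take $w_i=0$. Both $a_i$ and $w_i$ depend on $\eps$. Define
\[
W_\eps:=\max_{i\in I_\eps}a_iw_i,\qquad u_\eps:=\sgn(u)\,(|u|-W_\eps)_+ ,
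\]
with $W_\eps=0$ if $I_\eps$ is empty. For $m\ge0$, the map
$(t,m)\mapsto\sgn(t)(|t|-m)_+$ is $1$-Lipschitz in each variable. Also, the
difference of two maxima is bounded by the largest of the individual differences.
Therefore
\begin{equation}\label{e:pointwise}
|u_\eps-u|\le W_\eps,\qquad|Du_\eps|\le|Du|+|DW_\eps|,\qquad
|DW_\eps|^p\le\sum_{i\in I_\eps}a_i^p|Dw_i|^p .
\end{equation}
In particular $u_\eps\in\Wsp(U)$. For $i\in I_\eps$ we have
$\tilde W_\eps\ge a_i\ge|u|$ q.e.\ on $S_\eps^i$. Hence $\tilde u_\eps=0$ q.e.\ on
$S_\eps\cap U$, and $\F_\eps(u_\eps)=[u_\eps]_U^p$.

\smallskip
\noindent\textbf{Step 1.} \emph{We have $u_\eps\to u$ in $L^p(U)$.}
By \eqref{e:sob}, \eqref{e:wi}, and \eqref{e:capball},
$\|w_i\|_{L^{p^*}(\R^n)}^{p^*}\le C(\lambda_\eps\rho_i)^n$. Since
$W_\eps^{p^*}\le\sum_{i\in I_\eps}(a_iw_i)^{p^*}$, it follows from
\eqref{e:radii} that
\[
\|W_\eps\|_{L^{p^*}(\R^n)}^{p^*}
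\le C\|u\|_\infty^{p^*}\,\max_{i\in I_\eps}(\lambda_\eps\rho_i)^{sp}
\sum_{i\in I_\eps}(\lambda_\eps\rho_i)^\alpha\longrightarrow0 .
\]
As $U$ is bounded, the first inequality in \eqref{e:pointwise} gives the claim.

\smallskip
\noindent\textbf{Step 2.} \emph{We have
$\limsup_{\eps\downarrow0}[W_\eps]_{\R^n}^p\le\gamma\int_U|u|^p$.}
Fix $\delta>0$ and let $U_\delta:=\{x:\dist(x,U)<\delta\}$. By \eqref{e:radii}
and the uniform continuity of $u$, for small $\eps$ and all $i\in I_\eps$ we have
$B_\eps^i\subset U_\delta$ and $a_i^p\le|u|^p+\delta$ on $B_\eps^i$. So
\eqref{e:pointwise}, \eqref{e:wi}, \eqref{e:radii}, and \eqref{e:g} give
\[
[W_\eps]_{\R^n}^p\le\sum_{i\in I_\eps}a_i^p\,\cK(S_\eps^i)+o(1)
\le\int_{U_\delta}g_\eps\,(|u|^p+\delta)\dd x+o(1).
\]
By \eqref{e:weak} the right-hand side tends to
$\gamma\int_{U_\delta}(|u|^p+\delta)$. Now let $\delta\downarrow0$ and use
$|\partial U|=0$.

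\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Fix $\delta>0$ again. The kernel is bounded outside $\Delta_\delta$, so Step~1
implies
\[
\lim_{\eps\downarrow0}\int_{(U\times U)\setminus\Delta_\delta}|Du_\eps|^p\dd\mu
=\int_{(U\times U)\setminus\Delta_\delta}|Du|^p\dd\mu\le[u]_U^p .
\]
On $(U\times U)\cap\Delta_\delta$ we use the second inequality in
\eqref{e:pointwise}, Minkowski's inequality, and Step~2. Altogether,
\[
\limsup_{\eps\downarrow0}\F_\eps(u_\eps)\le[u]_U^p+
\bigg(\Big(\int_{(U\times U)\cap\Delta_\delta}|Du|^p\dd\mu\Big)^{1/p}
+\Big(\gamma\int_U|u|^p\dd x\Big)^{1/p}\bigg)^p .
\]
Since $[u]_U<\infty$, the right-hand side tends to $\F(u)$ as
$\delta\downarrow0$.
\end{proof}

\begin{rmk}[The nonergodic case]\label{r:nonergodic}
The same proof gives the extension described in \cite[Remarks~3.5 and~3.7]{DFZ}.
Drop ergodicity from \ref{h:erg} and \ref{h:shape}. Suppose that $\Omega$ carries
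a jointly measurable $\P$-preserving flow which acts on both marked processes by
shifts, and let $\mathcal I$ be its invariant $\sigma$-algebra. For
$A\in\mathcal I$, the computation \eqref{e:mean} remains valid with the factor
$\one_A$ inside each expectation. Hence
$\E[G(0,\nu)\,|\,\mathcal I]=\E[\sum_{x_i\in Q}m_i\,|\,\mathcal I]$. Applying
Theorem~\ref{t:birkhoff} on $\Omega$, we obtain Lemma~\ref{l:density} with the
almost surely finite random constant
\[
\gamma=\E\bigg[\sum_{x_i\in Q}\gamma_i\,\bigg|\,\mathcal I\bigg].
\]
Propositions~\ref{p:lower} and~\ref{p:upper} use randomness only through that
lemma, so both theorems hold with this $\gamma$.
\end{rmk}

\end{document}
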